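\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\uu}{\mathbf u}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\codim}{codim}

\title[Cluster friezes]{Cluster friezes and an elementary computation of the euclidean cluster characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

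\begin{abstract}
Let $Q$ be a euclidean quiver. Assem and Dupont showed that the cluster character of $Q$, and with it every cluster variable, is computed by a frieze on the Auslander-Reiten quiver of the cluster category. We give a short proof that the frieze equals the character, which does not rely on the Caldero-Keller multiplication theorem. The relation at the mouth of a tube is shifted to a place where it says that a line has two subspaces. The compatibility of the character with the shift comes from the binomial formula.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cluster algebras and cluster characters}
Let $Q$ be a finite connected acyclic quiver and let $\uu=(u_i\mid i\in Q_0)$ be indeterminates. Fomin and Zelevinsky \cite{FZ} attach to these data a subring $\mathcal A(Q,\uu)$ of $\Q(\uu)$, generated by the \emph{cluster variables}. The \emph{cluster character} of Caldero and Chapoton \cite{CC} assigns a Laurent polynomial $X_M$ to each object $M$ of the cluster category $\CC_Q$. By \cite[Theorem 4]{CK}, it restricts to a bijection from the isomorphism classes of indecomposable rigid objects (those without self-extensions) to the cluster variables.

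The coefficients of $X_M$ are sums of Euler characteristics of quiver grassmannians. For euclidean $Q$, Assem and Dupont \cite{AD} replaced this geometric description by a recursion, built on the friezes of \cite{ARS}. The purpose of this article is to prove their theorem directly from the definition of $X_M$.

\subsection{The cluster category}\label{ssection:category}
We work over an algebraically closed field $\kk$, and \emph{module} means finite dimensional representation of $Q$. The simple, indecomposable projective and indecomposable injective modules at $i$ are written $S_i$, $P_i$ and $I_i$. Sums and products indexed by $j\to i$ run over arrows. We use the following basic facts on $\CC_Q=D^b(\kk Q)/\tau^{-1}[1]$, see \cite{BMRRT,K}.

The category $\CC_Q$ is triangulated, and so is the projection from $D^b(\kk Q)$. Its indecomposable objects are the indecomposable modules and the $P_i[1]\simeq I_i[-1]$. For a module $M$,
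\begin{equation}\label{eq:ext}
\Ext^1_{\CC_Q}(P_i[1],M)=\Hom_{\kk Q}(P_i,M),\qquad
\Ext^1_{\CC_Q}(M,P_i[1])=\Hom_{\kk Q}(M,I_i),
\end{equation}
and both spaces have dimension $\dim M(i)$. The Auslander-Reiten translation $\tau$ of $\CC_Q$ is the shift $[1]$, and almost split sequences of modules give almost split triangles. The objects $P_i[m]$, $m\in\Z$, form the \emph{transjective} component of the Auslander-Reiten quiver $\Gamma(\CC_Q)$. It contains the indecomposable postprojective and preinjective modules. A direct sum of its objects is also called transjective.

Suppose that $Q$ is euclidean, with minimal positive imaginary root $\delta$ (see \cite{CB,DR}). The other components are then tubes $\mathcal T_\lambda$, $\lambda\in\mathbb P^1(\kk)$, of regular modules. The mouth of $\mathcal T_\lambda$ is one $\tau$-orbit of $p_\lambda$ \emph{quasi-simple} modules, whose dimension vectors add up to $\delta$. Proper submodules of a quasi-simple module are postprojective, and its proper quotients are preinjective. The tube is \emph{exceptional} if $p_\lambda>1$.

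\subsection{Friezes}
A \emph{frieze} on $\Gamma(\CC_Q)$ is a function $f$ from the isomorphism classes of objects to a commutative ring such that $f(0)=1$, $f(M\oplus N)=f(M)f(N)$ and
\begin{equation}\label{eq:mesh}
f(M)f(M[1])=f(E)+1
\end{equation}
for every almost split triangle $M[1]\to E\to M\to M[2]$.

\subsection{Main results}
Let $Q$ be euclidean, and fix a source or a sink $e$ with $\delta_e=1$. Put $\epsilon=1$ if $e$ is a source and $\epsilon=-1$ if $e$ is a sink. Since $\delta_e=1$, exactly one quasi-simple module $M_\lambda$ in $\mathcal T_\lambda$ is non-zero at $e$, and $\dim M_\lambda(e)=1$. Put $N_\lambda=M_\lambda[\epsilon]$. Let $B_\lambda$ and $B'_\lambda$ be the middle terms of the non-split triangles with end terms $N_\lambda$ and $S_e$, one in each direction. Proposition \ref{prop:mouth} shows that they are well defined and transjective.

\begin{defi}[\cite{AD}]
A frieze $f$ is a \emph{cluster frieze} if
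\begin{equation}\label{eq:mouth}
f(N_\lambda[k])=\frac{f(B_\lambda[k])+f(B'_\lambda[k])}{f(S_e[k])}\qquad(0\le k<p_\lambda)
\end{equation}
for every exceptional tube $\mathcal T_\lambda$. It is a \emph{strong} cluster frieze if this holds for every tube.
\end{defi}

We prove both main results of \cite{AD}.

\begin{theorem}\label{theorem:main}
Let $Q$ be euclidean and let $f$ be a $\Q(\uu)$-valued cluster frieze with $f(P_i[1])=u_i$ for all $i$. Then $f(M)=X_M$ on the transjective component and on the exceptional tubes, hence for every indecomposable rigid object $M$. In particular, $f$ maps the indecomposable rigid objects bijectively onto the cluster variables of $\mathcal A(Q,\uu)$.
\end{theorem}

\begin{theorem}\label{theorem:strong}
If moreover $f$ is strong, then $f(M)=X_M$ for every object $M$.
\end{theorem}

As in \cite{AD}, we check that $X_?$ obeys the recursion. There, this check rests on the Caldero-Keller multiplication theorem \cite[Theorem 2]{CK} for pairs of modules, which is the hard case of that theorem. The argument also uses exchange relations in $\mathcal A(Q,\uu)$ to construct an automorphism, generalised Chebyshev polynomials \cite{Dupont1} to handle the tubes, and separate lemmas for sources and sinks. The similar relations in \cite{KS} are also drawn from the multiplication theorem.

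All of this can be dropped because of the identity
\[
(S_e,N_\lambda)=(P_e[1],M_\lambda)[\epsilon].
\]
For the pair $(P_e[1],M_\lambda)$, the required relation merely sorts the submodules $U\subset M_\lambda$ according to whether the subspace $U(e)$ of the line $M_\lambda(e)$ is zero or not. It remains to see that the shift acts on characters by a change of variables, and reflection functors show this without any multiplication formula. We also prove that $X_M$ is never zero. This is needed in order to solve \eqref{eq:mesh} in a tube, and is left implicit in \cite{AD}.

The individual identities are known, and our contribution is the observation that they suffice. Lemma \ref{lem:sequence} and its proof are due to Caldero and Chapoton \cite{CC}. Lemma \ref{lem:line} is the easy first case in the proof of \cite[Theorem 2]{CK}. The behaviour of characters under reflections (Lemma \ref{lem:reflection}), and the idea of forgetting the subspace at the sink, go back to \cite{CZ,DWZ}; see also \cite{Dupont2,Mou}. The automorphism of Proposition \ref{prop:shift} is the Coxeter automorphism of \cite{Zhu}, and Fei \cite{Fei} derives a far more general form of that proposition from the full multiplication formula.

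We prove all these identities below. The equality $f=X_?$ thus depends only on Section \ref{ssection:category} and on classical representation theory \cite{ASS,BGP,Gabriel}. The last sentence of Theorem \ref{theorem:main} is the Caldero-Keller bijection with $f$ written for $X_?$. As in \cite{AD}, we quote that bijection, and we use it for nothing else.

\subsection{Organisation of the paper}
Section \ref{section:frieze} shows that $X_?$ is a nowhere zero frieze. Section \ref{section:proof} treats the shift and the mouths of the tubes, and concludes. The quiver need not be euclidean until Section \ref{ssection:mouth}.

\section{The cluster character as a frieze}\label{section:frieze}

Let $\chi$ be the Euler characteristic with compact support (\'etale, for arbitrary $\kk$). If a function $h$ takes the value $h_s$ on each piece $Y_s$ of a finite partition of a variety into locally closed subsets, we write $\int h=\sum_s\chi(Y_s)h_s$. Recall that $\chi$ is additive over such partitions and multiplicative in Zariski locally trivial fibrations. It equals $1$ on an affine space and $\binom cr$ on the grassmannian of $r$-planes in $\kk^c$. We shall twice integrate along the fibres of a map. In both cases the fibres are affine spaces or grassmannians given by linear conditions, so the map is locally trivial over the strata where these conditions have constant rank.

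With $\langle-,-\rangle=\dim\Hom-\dim\Ext^1$ the Euler form, put
\[
\alpha(M)=\prod_i u_i^{-\langle M,S_i\rangle},\qquad
\beta(M)=\prod_i u_i^{-\langle S_i,M\rangle}.
\]
Both are multiplicative on short exact sequences.

\begin{defi}[\cite{CC}]
The \emph{cluster character} of a module $M$ is
\[
X_M=\int_{U\subset M}\alpha(U)\beta(M/U),
\]
the integral being taken over the union of the varieties $\Gr_\dd(M)$ of submodules of dimension vector $\dd$. Further, $X_{M\oplus P[1]}=X_M\prod_iu_i^{n_i}$ for $P=\bigoplus_iP_i^{n_i}$.
\end{defi}

We call the integrand the \emph{weight} of $U$. Expanding the Euler form gives
\begin{equation}\label{eq:weight}
\alpha(U)\beta(M/U)=\prod_iu_i^{-\dim M(i)}\prod_{j\to l}u_l^{\dim U(j)}\,u_j^{\codim U(l)}.
\end{equation}

\begin{lem}\label{lem:sequence}
Let $0\to L\to E\xrightarrow{\pi}M\to0$ be exact. If the sequence splits, then $X_LX_M=X_E$. If it is almost split, then $X_LX_M=X_E+1$.
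\end{lem}

\begin{proof}
Send a submodule $W\subset E$ to $(U,V)=(W\cap L,\pi(W))$. The weight of $W$ is the product of the weights of $U\subset L$ and $V\subset M$. The fibre over $(U,V)$ is the set of splittings of
\[
0\to L/U\to\pi^{-1}(V)/U\to V\to0,
\]
so it is empty or an affine space. In the split case it is never empty.

In the almost split case it is empty only for $(U,V)=(0,M)$. Indeed, the inclusion $V\to M$ lifts to $E$ if $V\ne M$, and the projection $L\to L/U$ extends to $E$ if $U\neq0$. The missing pair has weight $\beta(\tau M)\alpha(M)$, which is $1$ because $\langle S_i,\tau M\rangle=-\langle M,S_i\rangle$.
\end{proof}

\begin{lem}\label{lem:line}
Let $M$ be a module with $\dim M(i)=1$, and let $s\colon P_i\to M$ and $t\colon M\to I_i$ be non-zero. The middle terms of non-split triangles
\[
M\to C\to P_i[1]\to M[1]\quad\text{and}\quad P_i[1]\to C'\to M\to P_i[2]
\]
are $C\simeq\Coker s\oplus(\Ker s)[1]$ and $C'\simeq\Ker t\oplus(\Coker t)[-1]$. Moreover,
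\[
u_iX_M=X_C+X_{C'}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:ext}, $s$ and $t$ span the two extension spaces, so $C$ and $C'[1]$ are their cones. As $\kk Q$ is hereditary, these cones have the stated form, $\Ker s$ is projective and $\Coker t$ is injective.

A submodule $U$ satisfies either $U(i)=M(i)$, which means $U\supset\im s$, or $U(i)=0$, which means $U\subset\Ker t$. Hence
\[
X_M=\alpha(\im s)\,X_{\Coker s}+\beta(\im t)\,X_{\Ker t}.
\]
We have $\alpha(P_j)=\beta(I_j)=u_j^{-1}$ for all $j$. Therefore
\[
\alpha(\im s)=\frac{\alpha(P_i)}{\alpha(\Ker s)}=\frac{X_{(\Ker s)[1]}}{u_i},\qquad
\beta(\im t)=\frac{\beta(I_i)}{\beta(\Coker t)}=\frac{X_{(\Coker t)[-1]}}{u_i}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:frieze}
The cluster character is a frieze, and none of its values is zero.
\end{prop}

\begin{proof}
Lemma \ref{lem:sequence} gives multiplicativity, and \eqref{eq:mesh} for the almost split triangles ending at non-projective modules. The remaining ones end at $P_i$ or at $P_i[1]$. For these, apply Lemma \ref{lem:line} to $M=P_i$, where $C=0$, and to $M=I_i\simeq P_i[2]$, where $C'=0$.

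Let $M$ be a module. We show that the monomial $\beta(M)$ has a positive coefficient in $X_M$. A submodule $U$ of dimension vector $\dd$ has weight $\beta(M)$ exactly when $\alpha(U)=\beta(U)$, that is, when $\sum_{j\to i}d_j=\sum_{i\to l}d_l$ for all $i$. The support of such a $\dd$ contains no arrow, since otherwise the equation would fail at the end of a longest path in the support. Thus $U$ is semisimple, and $\Gr_\dd(M)=\Gr_\dd(\soc M)$ is empty or a product of grassmannians. So each such $\dd$ contributes a non-negative number, and $\dd=0$ contributes $1$.
\end{proof}

\section{Proofs of Theorems \ref{theorem:main} and \ref{theorem:strong}}\label{section:proof}

We first note which values determine a frieze. We then realise the shift by a change of variables, and use it to carry Lemma \ref{lem:line} around the mouth of a tube. Number the points of $Q$ by $1,\dots,n$ so that $j>l$ for every arrow $j\to l$.

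\subsection{Friezes on a component}

\begin{lem}\label{lem:unique}
Let $f$ be a $\Q(\uu)$-valued frieze. If $f$ agrees with $X_?$ on $P_1[m],\dots,P_n[m]$ for some $m$, then it does so on the transjective component. If $f$ agrees with $X_?$ on the mouth of a tube, then it does so on that tube.
\end{lem}

\begin{proof}
On the transjective component, \eqref{eq:mesh} reads
\begin{equation}\label{eq:row}
f(P_i[m])\,f(P_i[m+1])=1+\prod_{i\to l}f(P_l[m])\prod_{j\to i}f(P_j[m+1]).
\end{equation}
Taken for $i=1,\dots,n$, it computes row $m$ from row $m+1$. Taken for $i=n,\dots,1$, it computes row $m+1$ from row $m$. In a tube, \eqref{eq:mesh} computes the value at an object of quasi-length $r+1$ from values in quasi-lengths $r$ and $r-1$, quasi-length $0$ meaning the zero object. By Proposition \ref{prop:frieze}, $X_?$ satisfies the same recursions. By induction, each division is by a value of $X_?$, which is non-zero.
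\end{proof}

\subsection{The shift}
Let $i$ be a sink, and let $M$ be a module for which
\[
\phi\colon V=\bigoplus_{j\to i}M(j)\longrightarrow M(i)
\]
is surjective. Reversing the arrows at $i$ gives a quiver $Q'$. The \emph{reflection} $M'$ of $M$ is the representation of $Q'$ obtained by replacing $M(i)$ with $\Ker\phi$, which maps to the $M(j)$ by the projections. Put
\[
w=\prod_{j\to i}u_j,\qquad u_i'=\frac{1+w}{u_i},\qquad u'_j=u_j\quad(j\ne i).
\]
This change of variables is invertible, so $\uu'$ again freely generates $\Q(\uu)$.

\begin{lem}\label{lem:reflection}
We have $X_M(\uu)=X_{M'}(\uu')$, the second character being that of $Q'$.
\end{lem}

\begin{proof}
Fix subspaces $U(j)\subset M(j)$, $j\ne i$, stable under the arrows not incident to $i$. On both sides we integrate first over the subspace at $i$. The factors of \eqref{eq:weight} that come neither from $i$ nor from an arrow at $i$ are the same on both sides, so we omit them. Put
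\[
W=\bigoplus_{j\to i}U(j),\qquad b=\dim(W\cap\Ker\phi),\qquad c=\dim M(i)/\phi(W).
\]
Then $\dim W-\dim M(i)=b-c$ and $\dim V/W-\dim\Ker\phi=c-b$.

For $M$, the subspace $U(i)$ is any one containing $\phi(W)$, and its weight is $u_i^{b-c}w^{\codim U(i)}$. The integral is
\[
u_i^{b-c}\sum_r\binom cr w^r=u_i^{b-c}(1+w)^c=u_i^{b}(u_i')^{c}.
\]
For $M'$, the subspace $U'(i)$ is any one contained in $W\cap\Ker\phi$, and its weight is $(u_i')^{c-b}w^{\dim U'(i)}$. The integral is
\[
(u_i')^{c-b}\sum_r\binom br w^r=(u_i')^{c-b}(1+w)^b=u_i^{b}(u_i')^{c}.\qedhere
\]
\end{proof}

We recall two classical facts. First, an indecomposable module is either $S_i$, which the reflection functor at the sink $i$ sends to zero, or it has $\phi$ surjective and an indecomposable reflection \cite{BGP}. Second, reflecting successively at $1,\dots,n$ restores $Q$, and sends $M$ to the module obtained from $\tau M$ by changing the sign of every arrow \cite[\S5]{Gabriel}. This change of signs does not affect submodules, so it does not affect the character.

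\begin{prop}\label{prop:shift}
There is an automorphism $\sigma$ of the field $\Q(\uu)$ such that $\sigma(X_{M[1]})=X_M$ for every object $M$.
\end{prop}

\begin{proof}
Perform the above change of variables successively at $1,\dots,n$. We obtain free generators $v_1,\dots,v_n$ of $\Q(\uu)$ with
\[
v_iu_i=1+\prod_{i\to l}v_l\prod_{j\to i}u_j,
\]
the arrows being those of $Q$. This is \eqref{eq:row} for $m=0$, so $v_i=X_{P_i}$. Define $\sigma$ by $\sigma(u_i)=v_i$. It suffices to consider indecomposable $M$.

The frieze $M\mapsto\sigma(X_{M[1]})$ agrees with $X_?$ on the $P_i$, hence on the transjective component by Lemma \ref{lem:unique}. If $M$ is regular, then $\tau M\neq0$, so $\phi$ is surjective at each of the $n$ reflections. Applying Lemma \ref{lem:reflection} $n$ times gives $X_M(\uu)=X_{\tau M}(v_1,\dots,v_n)=\sigma(X_{M[1]})$.
\end{proof}

\subsection{The mouth of a tube}\label{ssection:mouth}
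Now let $Q$ be euclidean.

\begin{prop}\label{prop:mouth}
For every $\lambda$, the objects $B_\lambda$ and $B'_\lambda$ exist, are unique up to isomorphism and are transjective. For every $k\in\Z$,
\[
X_{S_e[k]}X_{N_\lambda[k]}=X_{B_\lambda[k]}+X_{B'_\lambda[k]}.
\]
\end{prop}

\begin{proof}
We have $S_e=I_e\simeq P_e[2]$ for a source and $S_e=P_e$ for a sink. In both cases $(S_e,N_\lambda)=(P_e[1],M_\lambda)[\epsilon]$. So $B_\lambda$ and $B'_\lambda$ are, in some order, $C[\epsilon]$ and $C'[\epsilon]$, where $C$ and $C'$ are given by Lemma \ref{lem:line} for $M=M_\lambda$ and $i=e$.

These objects are transjective. Indeed, $\Coker s$ is a proper quotient and $\Ker t$ a proper submodule of the quasi-simple module $M_\lambda$, and the other summands are shifted projectives. Finally, apply $\sigma^{-k-\epsilon}$ to $X_{P_e[1]}X_{M_\lambda}=X_C+X_{C'}$.
\end{proof}

\subsection{End of the proofs}
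By Lemma \ref{lem:unique}, $f=X_?$ on all transjective objects. Let $\mathcal T_\lambda$ be a tube for which $f$ satisfies \eqref{eq:mouth}. The right-hand side of \eqref{eq:mouth} involves only transjective objects, so Proposition \ref{prop:mouth} gives $f(N_\lambda[k])=X_{N_\lambda[k]}$ for $0\le k<p_\lambda$. These objects form the mouth of $\mathcal T_\lambda$, hence $f=X_?$ on $\mathcal T_\lambda$ by Lemma \ref{lem:unique}.

For a strong cluster frieze this covers every tube, which proves Theorem \ref{theorem:strong}. For a cluster frieze it covers the exceptional tubes. No object of a tube of rank one is rigid, since its almost split triangle is a self-extension. Thus $f=X_?$ on all indecomposable rigid objects, and \cite[Theorem 4]{CK} gives the last sentence of Theorem \ref{theorem:main}. \qed

\begin{thebibliography}{BMRRT}

\bibitem[AD]{AD} I.~Assem and G.~Dupont, \emph{Friezes and a construction of the Euclidean cluster variables}, J. Pure Appl. Algebra \textbf{215} (2011), 2322--2340; arXiv:1003.0197.

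\bibitem[ARS]{ARS} I.~Assem, C.~Reutenauer and D.~Smith, \emph{Friezes}, Adv. Math. \textbf{225} (2010), 3134--3165.

\bibitem[ASS]{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.

\bibitem[BGP]{BGP} I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem[BMRRT]{BMRRT} A.~B. Buan, B.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem[CC]{CC} P.~Caldero and F.~Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. \textbf{81} (2006), 595--616.

\bibitem[CK]{CK} P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 983--1009.

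\bibitem[CZ]{CZ} P.~Caldero and A.~Zelevinsky, \emph{Laurent expansions in cluster algebras via quiver representations}, Mosc. Math. J. \textbf{6} (2006), 411--429.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, lecture notes, Oxford, 1992.

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[DR]{DR} V.~Dlab and C.~M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem[Du1]{Dupont1} G.~Dupont, \emph{Cluster multiplication in regular components via generalized Chebyshev polynomials}, arXiv:0801.3964.

\bibitem[Du2]{Dupont2} G.~Dupont, \emph{Generic variables in acyclic cluster algebras and bases in affine cluster algebras}, arXiv:0811.2909.

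\bibitem[Fe]{Fei} J.~Fei, \emph{Syzygy transformations of cluster characters and geometric twists}, arXiv:2609.10090.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[Ga]{Gabriel} P.~Gabriel, \emph{Auslander-Reiten sequences and representation-finite algebras}, in: Representation theory I, Lecture Notes in Math. \textbf{831}, Springer, 1980, 1--71.

\bibitem[Ke]{K} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[KS]{KS} B.~Keller and S.~Scherotzke, \emph{Linear recurrence relations for cluster variables of affine quivers}, Adv. Math. \textbf{228} (2011), 1842--1862.

\bibitem[Mo]{Mou} L.~Mou, \emph{Locally free Caldero-Chapoton functions via reflections}, arXiv:2206.02289.

\bibitem[Zh]{Zhu} B.~Zhu, \emph{Preprojective cluster variables of acyclic cluster algebras}, arXiv:math/0511706.

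\end{thebibliography}

\end{document}
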